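\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\title[The Robin problem for curvature equations]{The Robin Problem for Prescribed Curvature Equations on Uniformly Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, on a smooth uniformly convex domain in $\R^n$, the Robin problem for the prescribed $k$-curvature equation has a smooth admissible solution if and only if the equation has a smooth admissible subsolution. This holds for all $2\le k\le n$, all positive Robin parameters and all smooth boundary data. It extends the theory of Lions, Trudinger and Urbas from the Gauss curvature to the intermediate curvatures, and it is the geometric counterpart of the theorem of Ma and Qiu for Hessian equations. The main step is a global $C^2$ estimate, in which the right-hand side may depend on the gradient. It is derived from a decay estimate for the defect in the boundary condition, by maximum principles for two-point functions.
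\end{abstract}
\maketitle

\noindent\textbf{Keywords.} Curvature equations; Robin problem; Neumann problem; second derivative estimates.

\noindent\textbf{2020 MSC.} 35J60, 35J66, 35B45, 53C42.

\section{Introduction}

The search for graphs with prescribed curvature is one of the main sources of fully nonlinear elliptic equations. Let $\Omega\subset\R^n$ be a bounded domain with outward unit normal $\nu$. For $u\in C^2(\Ob)$, let $\kappa[u]$ be the vector of principal curvatures of its graph with respect to the upward normal. Write $\sigma_k$ for the $k$-th elementary symmetric function. We call $u$ \emph{admissible} if, throughout $\Ob$,
\[
\kappa[u]\in\Gamma_k:=\{\lambda\in\R^n:\sigma_1(\lambda)>0,\dots,\sigma_k(\lambda)>0\}.
\]
The Dirichlet problem for the Hessian equation $\sigma_k(D^2u)=f$ was solved by Caffarelli, Nirenberg and Spruck \cite{CNS3}. For the curvature equation $\sigma_k(\kappa[u])=f$, it was treated by the same authors \cite{CNS5} and by Ivochkina \cite{Iv}.

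The theory for Neumann and Robin conditions is less complete. Lions, Trudinger and Urbas \cite{LTU} developed it for equations of Monge--Amp\`ere type, including the Gauss curvature equation. Trudinger \cite{Tr} treated Hessian equations in balls, and conjectured that the result holds on uniformly convex domains. Ma and Qiu proved this conjecture.

\begin{theorem}[Ma and Qiu \cite{MQ}]\label{thm:MQ}
Let $\Omega$ be a uniformly convex $C^4$ domain, $0<f\in C^2(\Ob)$ and $\varphi\in C^3(\Ob)$. Then the problem $\sigma_k(D^2u)=f$ in $\Omega$, $\partial_\nu u+u=\varphi$ on $\pO$, has a unique classical solution whose Hessian has its eigenvalues in $\Gamma_k$.
\end{theorem}

See \cite{JT} for augmented Hessian equations. Recently, Lyu \cite{Lyu} obtained global $W^{2,p}$ and $C^{2,\beta}$ estimates for the Neumann and Robin problems for the $k$-Hessian equation. Large Robin parameters were studied by Ye and Zhang \cite{YZ} for the Laplacian, and by Shi, Sun and Zhang \cite{SSZ} for the $2$-Hessian operator.

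Here we consider, for $\alpha>0$, the geometric problem
\begin{equation}\label{eq:main}
\begin{cases}
\sigma_k(\kappa[u])=f(x)&\text{in }\Omega,\\
\partial_\nu u+\alpha u=\varphi(x)&\text{on }\pO.
\end{cases}
\end{equation}
The quasilinear case $k=1$ was studied by Ma and Xu \cite{MX}. The case $k=n$ is covered by \cite{LTU}, and Urbas \cite{U96} treated oblique problems for curvature equations in the plane. For intermediate $k$, gradient estimates under boundary conditions of this kind are available, see \cite{DM}. To our knowledge the second derivative estimate, and with it the following question, has remained open.

\begin{problem}\label{prob}
Does the existence theory of \cite{LTU} and \cite{MQ} extend to \eqref{eq:main} for all the intermediate curvatures?
\end{problem}

There are three obstacles. First, the linearized operator has first order coefficients involving $D^2u$, which the barrier of \cite{MQ} does not absorb. Second, the interior maximum principle applies to the largest principal curvature, whereas the boundary condition is adapted to the largest eigenvalue of $D^2u$. Third, for $k\ge3$ there is no interior curvature estimate \cite{U90}.

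We answer Problem~\ref{prob} affirmatively. Throughout the paper, $2\le k\le n$ and $\Omega\subset\R^n$ is a bounded, smooth, uniformly convex domain.

\begin{theorem}[Existence]\label{thm:exist}
Let $0<f\in C^\infty(\Ob)$. Suppose that there is an admissible $\underline u\in C^\infty(\Ob)$ with $\sigma_k(\kappa[\underline u])\ge f$. Then, for every $\alpha>0$ and every $\varphi\in C^\infty(\pO)$, problem \eqref{eq:main} has a unique admissible solution $u\in C^\infty(\Ob)$.
\end{theorem}

No boundary condition is imposed on $\underline u$. The hypothesis is necessary, since any solution satisfies it. It holds, for example, if $\Ob$ lies in an open ball of radius $R$ and $f\le\binom nkR^{-k}$; then $\underline u$ can be taken to be a lower hemisphere.

Theorem~\ref{thm:exist} rests on the following estimate, which holds for more general data and includes the pure Neumann condition.

\begin{theorem}[Global second derivative estimate]\label{thm:C2}
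Let $f(x,z,p)$ be a positive $C^1$ function, and let $\phi(x,z)$ be a $C^3$ function with $\phi_z\le0$. If $u\in C^3(\Ob)$ is an admissible solution of
\begin{equation}\label{eq:general}
\begin{cases}
\sigma_k(\kappa[u])=f(x,u,Du)&\text{in }\Omega,\\
\partial_\nu u=\phi(x,u)&\text{on }\pO,
\end{cases}
\end{equation}
with $|u|+|Du|\le K_0$, then
\[
\|D^2u\|_{L^\infty(\Omega)}\le C.
\]
The constant depends only on $n,k,\Omega,K_0$, and on bounds for $1/f$, $\|f\|_{C^1}$ and $\|\phi\|_{C^3}$ on the set $\{x\in\Ob,\ |z|\le K_0,\ |p|\le K_0\}$.
\end{theorem}

We assume no convexity of $u$, and none of $f$ in $p$. Dependence on the gradient is a known difficulty even for closed hypersurfaces; see Guan, Ren and Wang \cite{GRW}. The proof is by contradiction, so we do not obtain an explicit constant. We do not claim existence for $\alpha=0$.

\subsection{Outline of the proof}
The plan comes from Ye and Zhang \cite{YZ}. They extend a normal derivative into the domain by means of the boundary condition, and show by the maximum principle that the extension decays. They then use this decay twice: in a barrier on a boundary strip, after \cite{MQ}, and in an auxiliary function for the second derivatives, after \cite{LTU}. Their small quantity is $\alpha^{-1}$. We have no large parameter, and its role is taken by $M:=1+\max|D^2u|$.

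Extend $\nu$ to $\Ob$ and consider the boundary defect $w=Du\cdot\nu-\phi(x,u)$. Let $d$ be the distance to $\pO$. We first prove that $|w|\le Cd^\gamma$, with $C$ and $\gamma>0$ independent of $M$. A barrier on a strip of width comparable to $1/M$ then gives
\[
|w|\le CM^{1-\gamma}d .
\]
In particular, the double normal derivative is negligible compared with $M$.

We use this bound in a two-point version $Z(x,y)$ of the auxiliary function of \cite{LTU}. It is the Taylor remainder $u(y)-u(x)-Du(x)\cdot(y-x)$ with a boundary correction. Such functions appear in the non-collapsing estimates of Andrews \cite{An} and of Andrews, Langford and McCoy \cite{ALM}. We compare $Z$ with a slightly subquadratic function of $|y-x|$, in the spirit of Ishii and Lions \cite{IL}. This bounds $M$, provided that $Du$ has small oscillation at the scale $1/M$.

Proving this smallness is the main new step. We show that a nearly maximal oscillation of $Du$ is detected by $Z$ at larger scales, much as in the increasing slope estimate of \cite{CEG}. We then apply the maximum principle to two copies of $Z$ at different scales. Their gradients cannot both be small, and this produces a term which dominates all the errors.

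Section~2 describes the operator and proves the lower order estimates. The decay of $w$ is established in Section~3. Theorems~\ref{thm:C2} and~\ref{thm:exist} are proved in Sections~4 and~5.

\section{The Operator and the Lower Order Estimates}

\subsection{Notations}
Let $\Omega_\mu=\{x\in\Omega:d(x)<\mu\}$. Fix $\mu_*\in(0,1)$ and $\varrho\in C^\infty(\Ob)$ with $\varrho=d$ in $\Ob_{\mu_*}$, and set $\nu=-D\varrho$ on $\Ob$. The matrix $D\nu$ is symmetric, and $|\nu|=1$, $\partial_\nu\nu=0$ in $\Ob_{\mu_*}$. By uniform convexity,
\begin{gather}
-D^2d\ge c\,(I-Dd\otimes Dd)\quad\text{in }\Omega_{\mu_*},\label{eq:convex1}\\
(y-x)\cdot\nu(y)\ge\max\{d(x),\,c|y-x|^2\}\quad\text{for }x\in\Ob,\ y\in\pO.\label{eq:convex2}
\end{gather}
For \eqref{eq:main} we extend $\varphi$ smoothly to $\Ob$ and take $\phi=\varphi-\alpha z$. Given a solution of \eqref{eq:general}, put
\[
w=Du\cdot\nu-\phi,\qquad U=Du-\phi\nu,\qquad b=\phi_x+\phi_zDu-(D\nu)Du,
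\]
with $\phi$ and its derivatives evaluated at $(x,u(x))$. Then $Dw=D^2u\,\nu-b$. Since $w=U\cdot\nu=0$ on $\pO$,
\begin{equation}\label{eq:bdry}
D^2u\,\nu=b+(\partial_\nu w)\nu,\qquad \partial_\nu|U|^2=2\,b\cdot U\qquad\text{on }\pO.
\end{equation}

For $p\in\R^n$ let $g=I+p\otimes p$ and $W=\sqrt{1+|p|^2}$. For a symmetric matrix $H$, with operator norm $|H|$, choose $\lambda_i\in\R$ and $e_i\in\R^n$ such that
\[
He_i=\lambda_ige_i,\qquad g(e_i,e_j)=\delta_{ij}.
\]
The pair $(H,p)$ is admissible if $\lambda\in\Gamma_k$, and then we set $F(H,p)=\sigma_k^{1/k}(\lambda)$. For fixed $p$, this function of $H$ is elliptic, concave and homogeneous of degree one on a convex cone \cite{CNS3}. Since $\kappa=\lambda/W$, the equation in \eqref{eq:general} reads
\begin{equation}\label{eq:F}
F(D^2u,Du)=\Psi(x,u,Du),\qquad \Psi:=Wf^{1/k}.
\end{equation}
Write
\[
F_i=\frac{\partial\sigma_k^{1/k}}{\partial\lambda_i}>0,\qquad \cF=\sum_iF_i,\qquad Q=\sum_iF_i\lambda_i^2 .
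\]
Concavity gives $\cF\ge\sigma_k^{1/k}(1,\dots,1)\ge1$. The matrix $F^{ab}=\partial F/\partial H_{ab}$ equals $\sum_iF_i\,e_i\otimes e_i$. We set
\[
\langle\xi,\xi'\rangle_F=\sum_iF_i(\xi\cdot e_i)(\xi'\cdot e_i),\qquad |\xi|_F^2=\langle\xi,\xi\rangle_F,\qquad \cL=\sum_{a,b}F^{ab}\partial_{ab}.
\]
Since $Hp\cdot e_i=\lambda_iW^2\,p\cdot e_i$, we have
\begin{equation}\label{eq:Fp}
D_pF\cdot\xi=-2\sum_iF_i\lambda_i(p\cdot e_i)(\xi\cdot e_i)=-2W^{-2}\langle Hp,\xi\rangle_F.
\end{equation}
Along a solution, all these quantities are evaluated at $H=D^2u(x)$, $p=Du(x)$. In particular $\cL u=\Psi$.

\subsection{Two algebraic facts}
Inequalities related to the next lemma can be found in \cite{LinT,CW,MQ}.

\begin{lemma}\label{lem:alg}
There is $C=C(n,k)$ such that, for $\lambda\in\Gamma_k$, all $i,j$ and all $t>0$,
\begin{enumerate}
\item[(i)] $\cF\le CF_j$ if $\lambda_j\le0$;
\item[(ii)] $F_i\min\{\lambda_i^2,t^2\}\le CF_j\max\{\lambda_j^2,t^2\}$;
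\item[(iii)] $\sigma_k^{1/k}(\lambda)\le CF_j|\lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that if $F_j\le F_i/(4k)$, then
\begin{equation}\label{eq:pair}
\lambda_j>0,\qquad F_i\lambda_i^2\le16k\,F_j\lambda_j^2,\qquad \sigma_k^{1/k}\le2k\,F_j\lambda_j .
\end{equation}
Let $s_0,s_1,s_2$ be the elementary symmetric functions of orders $k-2,k-1,k$ of the entries other than $\lambda_i,\lambda_j$. Then $s_0>0$, and Newton's inequality gives $s_1^2-s_0s_2\ge s_1^2/k$. Put $s=s_1/s_0$, $X=s+\lambda_j$ and $Y=s+\lambda_i$. Then $\partial_i\sigma_k=s_0X$ and $\partial_j\sigma_k=s_0Y$ are positive, and
\[
XY=\frac{s_1^2-s_0s_2}{s_0^2}+\frac{\sigma_k}{s_0}\ge\frac{s^2}k+\frac{\sigma_k}{s_0}.
\]
Write $Y=\tau^2X$, so that $\tau^2=F_j/F_i\le1/(4k)$ with $\tau>0$. Then $|s|\le\sqrt k\,\tau X\le X/2$. Hence $\lambda_j\ge X/2$, $|\lambda_i|\le Y+|s|\le4\sqrt k\,\tau\lambda_j$, and $\sigma_k\le s_0XY\le2\lambda_j\partial_j\sigma_k$. This proves \eqref{eq:pair}.

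Statement (i) follows at once. Statement (ii) is trivial if $F_j>F_i/(4k)$, and follows from \eqref{eq:pair} otherwise. For (iii), either \eqref{eq:pair} holds for some $i$, or $\cF\le4knF_j$ and $\sigma_k^{1/k}=\sum F_i\lambda_i\le\cF|\lambda|$.
\end{proof}

The following sign argument is familiar from the gradient estimates in \cite{Ko,CW}.

\begin{lemma}\label{lem:sign}
Let $(H,p)$ be admissible. If $H\xi=-tv$ with $t>0$ and $\xi\cdot v>0$, then
\[
|v|_F^2\ge c(n,k)\,\cF\,\frac{(\xi\cdot v)^2}{g(\xi,\xi)}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\sum\xi^ie_i$ and $v_i=v\cdot e_i$. For some $i$ we have $\xi^iv_i\ge\xi\cdot v/n$. As $\lambda_i\xi^i=-tv_i$, this forces $\lambda_i<0$. Now use Lemma~\ref{lem:alg}(i) and $(\xi^i)^2\le g(\xi,\xi)$.
\end{proof}

\subsection{\texorpdfstring{The $L^\infty$ estimate}{The L-infinity estimate}}

\begin{lemma}\label{lem:C0}
If $u,v\in C^2(\Ob)$ are admissible and $\sigma_k(\kappa[u])\le\sigma_k(\kappa[v])$, then $u-v$ attains its minimum on $\pO$. Consequently, \eqref{eq:main} has at most one admissible solution. Under the hypothesis of Theorem~\ref{thm:exist}, this solution satisfies $|u|\le C$, where $C$ depends only on $\alpha$, $\max|\varphi|$ and $\|\underline u\|_{C^1}$.
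\end{lemma}

\begin{proof}
At an interior minimum point we have $Du=Dv$. The segment joining $(D^2u,Du)$ to $(D^2v,Dv)$ is therefore admissible at this point, and hence at nearby points. There $u-v$ is a supersolution of a linear elliptic equation without zero order term. By the strong maximum principle and connectedness, $u-v$ is constant. This proves the first statement.

At a boundary minimum point, $\partial_\nu(u-v)\le0$. For two solutions of \eqref{eq:main} this gives $u\ge v$, and uniqueness follows. For $v=\underline u$ it gives $\alpha u\ge\varphi-\partial_\nu\underline u$ at that point, hence a lower bound for $u$. Finally, an admissible function has no interior maximum, and $\alpha u\le\varphi$ at a boundary maximum point.
\end{proof}

\subsection{The gradient estimate}
We combine the method of Korevaar \cite{Ko} with the boundary correction used in \cite{MX,YZ}; compare also \cite{DM}.

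\begin{lemma}[Gradient estimate]\label{lem:C1}
An admissible solution $u\in C^3(\Ob)$ of \eqref{eq:main} satisfies $|Du|\le C$, where $C$ depends only on $n,k,\Omega,\alpha$, $\max|u|$, $\|f^{1/k}\|_{C^1}$ and $\|\varphi\|_{C^2}$.
\end{lemma}

\begin{proof}
Let $\psi=f^{1/k}$ and $\cL_0=\cL-\psi W^{-1}Du\cdot D$. By \eqref{eq:F} and \eqref{eq:Fp},
\begin{equation}\label{eq:L0}
\cL_0u=\frac\psi W,\qquad \cL_0u_j=\frac2{W^2}\sum_lu_l\langle Du_l,Du_j\rangle_F+W\psi_j .
\end{equation}
The vectors $(e_i,Du\cdot e_i)\in\R^{n+1}$ have unit length. Hence any $C^2$ function $\chi(x,u(x))$ satisfies
\begin{equation}\label{eq:ambient}
|\cL_0\chi|+|D\chi|_F^2\le C\cF,
\end{equation}
with $C$ independent of $Du$. This applies to the components of $Y=\phi\nu$, and to $\zeta=u+(1+\max|\phi|)\varrho$. Note that $\partial_\nu\zeta\le-1$ on $\pO$.

Put $S=|U|$, so that $|S-W|\le C$. Let $Se^{A\zeta}$ attain its maximum at $x_0$, where $A\ge1$ will be fixed below. It suffices to bound $S(x_0)$, which we may assume to be large.

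\textbf{Case 1: $x_0\in\pO$.} By \eqref{eq:bdry}, $\partial_\nu(\log S+A\zeta)\le C-A$. This is impossible for large $A$.

\textbf{Case 2: $x_0\in\Omega$.} Rotate the coordinates so that $U(x_0)=S\xi$ with $\xi=(1,0,\dots,0)$. At $x_0$ we have $DU_1=DS=-ASD\zeta$, that is,
\[
H\xi=Du_1=-ASv,\qquad v:=D\zeta-(AS)^{-1}DY_1 .
\]
Here $\xi\cdot v\ge S-C$ and $g(\xi,\xi)\le W^2$. Lemma~\ref{lem:sign} and \eqref{eq:ambient} give
\[
c\cF\le|v|_F^2\le C\cF,\qquad |D\zeta|_F^2\le|v|_F^2+C\cF/S .
\]
Let $T=(\sum_{l\ge2}|DU_l|_F^2)^{1/2}$, so that $\cL_0S=\cL_0U_1+T^2/S$. At $x_0$ we have $u_1=S+Y_1$, and $u_l=Y_l$ for $l\ge2$. Thus \eqref{eq:L0} yields
\[
\frac{\cL_0S}S\ge2A^2\Big(1-\frac CS\Big)|v|_F^2+\frac{T^2-CA(T+\sqrt\cF)\sqrt\cF}{S^2}-C\cF .
\]
It follows that
\[
0\ge\cL_0(\log S+A\zeta)\ge\frac{\cL_0S}S-A^2|D\zeta|_F^2-CA\cF\ge A^2\cF\Big(c-\frac CS-\frac CA\Big).
\]
Fixing $A$ large, we obtain $S(x_0)\le C$.
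\end{proof}

\section{Decay of the Boundary Defect}

In Sections~3 and~4, $u$ is as in Theorem~\ref{thm:C2} and $M=1+\max|D^2u|$. Constants may depend on the quantities listed in that theorem, but never on $M$.

Let $(H,p)$ be any admissible pair with $|p|\le K_0$. The definitions and Lemma~\ref{lem:alg}(ii), with $t=|\lambda|$, give
\begin{equation}\label{eq:S1}
|\xi|_F^2\le\cF|\xi|^2,\qquad |H\xi|_F^2\le CQ|\xi|^2,\qquad Q|\xi|^2\le C|H|^2|\xi|_F^2 .
\end{equation}
Since $\operatorname{tr}(g^{-1}H)>0$, we also have
\begin{equation}\label{eq:oneside}
|H|\le C\max_{|\theta|=1}H(\theta,\theta).
\end{equation}
Along the solution,
\[
\sum_aF^{aa}\ge c\cF,\qquad \sum_l|Du_l|_F^2=\sum_iF_i\lambda_i^2|ge_i|^2\ge Q.
\]
As $\Psi\ge c$, Lemma~\ref{lem:alg}(iii) gives $F_j|H|\ge c$ for all $j$. Therefore $|H|\le CQ$, and
\begin{equation}\label{eq:S2}
|\xi|^2\le C|H|\,|\xi|_F^2\le CQ\,|\xi|_F^2 .
\end{equation}
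Let $L=\cL+(D_pF-D_p\Psi)\cdot D$. Differentiating \eqref{eq:F} and using \eqref{eq:Fp}, \eqref{eq:S1} and \eqref{eq:S2}, we get
\begin{equation}\label{eq:L}
|Lu_l|\le C,\qquad |(L-\cL)v|\le C\sqrt Q\,|Dv|_F
\end{equation}
for any function $v$. In particular, for any vector $\xi$,
\begin{equation}\label{eq:Lu}
\Big|\sum_l\xi_l\cL u_l\Big|\le C|\xi|+C\sqrt Q\,|H\xi|_F .
\end{equation}

\subsection{The decay estimate}

\begin{lemma}\label{lem:holder}
There are $\gamma\in(0,\frac12]$ and $C>0$ such that $|w|\le Cd^\gamma$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $N=|Dd|_F$. By \eqref{eq:L} and \eqref{eq:convex1}, in $\Omega_{\mu_*}$ we have
\begin{equation}\label{eq:Lw}
|Lw|\le C\big(\cF+\sqrt{Q\cF}\big),\qquad Ld\le-c\cF+CN^2+C\sqrt Q\,N .
\end{equation}
The function $\eta=1+K_0^2-|Du|^2$ satisfies $1\le\eta\le C$, $L\eta\le-2Q+C$ and $|D\eta|_F\le C\sqrt Q$. Hence, for $0<\gamma\le\frac12$,
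\[
\frac{L(\eta d^\gamma)}{d^\gamma}\le-2Q+C-\frac{c\gamma\cF}d+\frac{C\gamma N^2}d+\frac{C\gamma\sqrt Q\,N}d-\frac{\gamma N^2}{2d^2}.
\]
The fifth term on the right is at most $Q+C\gamma^2N^2/d^2$. We fix first $\gamma$ and then $\mu\le\mu_*$ so small that
\[
L(\eta d^\gamma)\le-c\,d^\gamma\big(Q+d^{-1}\cF\big)\quad\text{in }\Omega_\mu .
\]
On the other hand, $|Lw|\le Cd^{1/2}(Q+d^{-1}\cF)$. So, for large $A$, we have $L(A\eta d^\gamma\pm w)<0$ in $\Omega_\mu$ and $A\eta d^\gamma\pm w\ge0$ on $\partial\Omega_\mu$. The maximum principle proves the estimate in $\Omega_\mu$. Elsewhere it holds because $w$ is bounded.
\end{proof}

\subsection{The double normal derivative estimate}

\begin{lemma}\label{lem:normal}
We have $|w|\le CM^{1-\gamma}d$ in $\Omega$. In particular,
\[
|\partial_\nu w|+|D^2u\,\nu|\le CM^{1-\gamma}\quad\text{on }\pO .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:S1}, $\sqrt Q\le CMN$ in $\Omega_{\mu_*}$. Thus \eqref{eq:Lw} gives
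\[
|Lw|\le C\sqrt M\,(\cF+MN^2),\qquad Ld\le-c\cF+C_1MN^2,
\]
where we may take $C_1\ge1/\mu_*$. Let $\mu=(4C_1M)^{-1}$ and $\chi=d-C_1Md^2$. In $\Omega_\mu$ we have $\frac34d\le\chi\le d$ and
\[
L\chi=(1-2C_1Md)Ld-2C_1MN^2\le-c\,(\cF+MN^2).
\]
Where $d\ge\mu$, Lemma~\ref{lem:holder} already gives $|w|\le CM^{1-\gamma}d$. Since $1-\gamma\ge\frac12$, for large $A$ the functions $AM^{1-\gamma}\chi\pm w$ are strict supersolutions in $\Omega_\mu$, and they are nonnegative on $\partial\Omega_\mu$. This proves the first estimate. The second follows from it and \eqref{eq:bdry}.
\end{proof}

\section{The Second Order Derivative Estimate}

\subsection{Preparations}
We first compare the operator at two different gradients.

\begin{lemma}\label{lem:transfer}
Let $(H,p)$ and $(H',p')$ be admissible, with $|p|,|p'|\le K_0$ and $q=p'-p\ne0$. If $F^{ab}$ and $|\cdot|_F$ are computed at $(H,p)$, then
\[
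\sum_{a,b}F^{ab}H'_{ab}\ge F(H',p')-C|H'|\,\frac{|q|_F^2}{|q|}.
\]
\end{lemma}

\begin{proof}
Put $\hat q=q/|q|$. For $0\le t\le1$ let
\[
p_t=p'-tq,\qquad H_t=H'+a(t)\,\hat q\otimes\hat q,\qquad a(t)=|H'|\big(e^{A|q|t}-1\big).
\]
Then $a'(t)\ge A|q||H_t|$. As long as $(H_t,p_t)$ is admissible, \eqref{eq:Fp} and \eqref{eq:S1} at this pair give
\[
\frac d{dt}F(H_t,p_t)\ge\big(a'(t)-C|q||H_t|\big)\,|\hat q|^2_{F(t)}\ge0,
\]
if $A$ is large. Here $|\cdot|_{F(t)}$ is computed at $(H_t,p_t)$. Since $\sigma_k=0$ on $\partial\Gamma_k$, the path remains admissible up to $t=1$. By concavity and homogeneity,
\[
\sum_{a,b}F^{ab}H'_{ab}+a(1)|\hat q|_F^2\ge F(H_1,p)\ge F(H',p').
\]
Finally, $a(1)\le C|q||H'|$.
\end{proof}

The next lemma is a quantitative form of the fact that eigenvectors with different eigenvalues are orthogonal.

\begin{lemma}\label{lem:two}
Let $(H,p)$ be admissible, with $|p|\le K_0$. Let $\theta_1,\theta_2$ be unit vectors, and let $a_1,a_2\in\R^n$ satisfy
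\[
|a_1|,|a_2|\le Kt,\qquad a_1\cdot\theta_2-a_2\cdot\theta_1\ge t/K
\]
for some $t>0$ and $K\ge1$. Put $V_l=a_l-H\theta_l$ and $\cV=|V_1|_F^2+|V_2|_F^2$. Then
\[
|a_l|_F^2+|H\theta_l|_F^2\le C(n,k,K_0,K)\,\cV,\qquad l=1,2.
\]
\end{lemma}

\begin{proof}
Write $\theta_l=\sum_j\theta_l^je_j$ and $a_{lj}=a_l\cdot e_j$. Then $|\theta_l^j|\le C$, $|a_{lj}|\le Kt$, and $V_{lj}:=V_l\cdot e_j=a_{lj}-\lambda_j\theta_l^j$. For some $j$, the number $\Delta=a_{1j}\theta_2^j-a_{2j}\theta_1^j$ is at least $t/(nK)$. The identities
\[
\Delta=V_{1j}\theta_2^j-V_{2j}\theta_1^j,\qquad \lambda_j\Delta=a_{2j}V_{1j}-a_{1j}V_{2j}
\]
show that $|V_{1j}|+|V_{2j}|\ge c\max\{t,|\lambda_j|\}$. By Lemma~\ref{lem:alg}(ii),
\[
\cV\ge cF_j\max\{t^2,\lambda_j^2\}\ge c\sum_iF_i\min\{t^2,\lambda_i^2\}.
\]
For every $i$ we have $|a_{li}|\le|V_{li}|+C\min\{t,|\lambda_i|\}$. Hence $|a_l|_F^2\le C\cV$. The same bound follows for $H\theta_l=a_l-V_l$.
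\end{proof}

We also need a bounded strict subsolution with bounded normal derivative.

\begin{lemma}\label{lem:P}
For suitable constants $A_0,A_1$, the function $P=e^{A_0|U|^2}+A_1|x|^2$ satisfies
\[
0<P\le C,\quad |DP|\le CM,\quad |DP|_F^2\le C(Q+\cF),\quad \cL P\ge Q+\cF\quad\text{in }\Omega,
\]
and $|\partial_\nu P|\le C$ on $\pO$.
\end{lemma}

\begin{proof}
We have $\sum_l|DU_l|_F^2\ge\frac34Q-C\cF$ and $2HU=D|U|^2+O(1)$. Together with \eqref{eq:Lu} and Young's inequality, this gives
\[
\cL|U|^2\ge\tfrac32Q-C\cF-C\sqrt Q\,|HU|_F\ge Q-C\cF-C\big|D|U|^2\big|_F^2 .
\]
So $\cL e^{A_0|U|^2}\ge Q-C\cF$ for a large fixed $A_0$. Since $\cL|x|^2\ge c\cF$, we can then choose $A_1$. The boundary estimate follows from \eqref{eq:bdry}, and the other bounds are immediate.
\end{proof}

\subsection{The two-point function}
For distinct $x,y\in\Ob$, write
\[
h=y-x,\qquad r=|h|,\qquad \theta=h/r,\qquad q=Du(y)-Du(x).
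\]
Let $B=\nu\otimes b+b\otimes\nu$, a bounded symmetric matrix, and define
\[
Z(x,y)=u(y)-u(x)-Du(x)\cdot h-\tfrac12B(x)(h,h).
\]

\begin{lemma}[Boundary derivative]\label{lem:Zbdry}
Suppose that $r<\mu_*$, that $Z(x,y)\ge0$, and that one of the points $x,y$ lies on $\pO$. Let $\partial_\nu$ denote the normal derivative in this point, the other being fixed, and put $\ell=r\,\partial_\nu r$. Then
\[
\ell\ge cr^2,\qquad \partial_\nu Z\le CM^{1-\gamma}\ell .
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:convex2}.

\textbf{Case 1: $x\in\pO$.} Here $\ell=-h\cdot\nu(x)$. Using \eqref{eq:bdry} and $\partial_\nu\nu=0$, we find
\[
\partial_\nu Z=-H(\nu,h)+B(\nu,h)-(\nu\cdot h)(\partial_\nu b\cdot h)=(\nu\cdot h)\big(b\cdot\nu-\partial_\nu w-\partial_\nu b\cdot h\big).
\]
Since $|\partial_\nu b|\le C(1+|H\nu|)$, Lemma~\ref{lem:normal} gives the claim.

\textbf{Case 2: $y\in\pO$.} Here $\ell=h\cdot\nu(y)\ge d(x)$, and $\partial_\nu Z=(q-Bh)\cdot\nu(y)$. With all coefficients evaluated at $x$, Taylor's formula gives
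\begin{align*}
Du(y)\cdot\nu(y)&=\phi+\phi_x\cdot h+\phi_z\big(u(y)-u(x)\big)+O(r^2),\\
Du(x)\cdot\nu(y)&=w+\phi+(D\nu)Du\cdot h+O(r^2).
\end{align*}
Thus $q\cdot\nu(y)=b\cdot h-w(x)+\phi_zZ+O(r^2)$. Moreover, $\nu(x)\cdot\nu(y)=1+O(r^2)$ and $|\nu(x)\cdot h|\le\ell+Cr^2$. So $Bh\cdot\nu(y)=b\cdot h+O(\ell)$, and
\[
\partial_\nu Z=-w(x)+\phi_zZ+O(\ell).
\]
We conclude by $\phi_zZ\le0$ and Lemma~\ref{lem:normal}.
\end{proof}

For interior points, $D$ and $\cL$ will act on $x\mapsto Z(x,x+h)$ with $h$ \emph{fixed}. The coefficients of $\cL$ are taken at $x$.

\begin{lemma}[Interior derivatives]\label{lem:Zint}
Let $x,y\in\Omega$ and $q\ne0$. Then $DZ=q-Hh+\mathcal E$, where
\[
|\mathcal E|\le CMr^2,\qquad |\mathcal E|_F^2\le Cr^4(Q+\cF).
\]
Furthermore,
\begin{equation}\label{eq:LZ}
\cL Z\ge-C\Big(|D^2u(y)|\frac{|q|_F^2}{|q|}+\sqrt Q\,|Hh|_F+|q|+r+r^2(Q+\cF)\Big).
\end{equation}
\end{lemma}

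\begin{proof}
The entries of $B$ are affine in $Du$, with coefficients that are $C^2$ functions of $(x,u)$. By \eqref{eq:S1} and \eqref{eq:Lu}, they satisfy
\[
|DB_{ab}|\le CM,\qquad |DB_{ab}|_F^2+|\cL B_{ab}|\le C(Q+\cF).
\]
This gives the bounds for $\mathcal E=-\frac12DB(h,h)$. Next,
\[
\cL Z=\sum_{a,b}F^{ab}u_{ab}(y)-\Psi-\sum_lh_l\cL u_l-\tfrac12\cL B(h,h).
\]
The values of $\Psi(\cdot,u,Du)$ at $x$ and $y$ differ by at most $C(|q|+r)$. Now apply Lemma~\ref{lem:transfer} to the first term and \eqref{eq:Lu} to the third.
\end{proof}

\subsection{The oscillation of the gradient}
Suppose that Theorem~\ref{thm:C2} fails. Then there are solutions $u^{(m)}$, whose data satisfy common bounds, with $M=M_m\to\infty$. We usually omit the index $m$. For $R\in\mathbb N$ put
\[
\omega_m(R)=\max\big\{|Du(y)-Du(x)|:\ x,y\in\Ob,\ |y-x|\le R/M\big\}.
\]
After passing to a subsequence, $\omega_m(R)$ converges for each $R$ to a limit $\omega_\infty(R)$, which is nondecreasing in $R$. Set
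\[
\omega=\sup_R\omega_\infty(R)\le2K_0,\qquad J(x,y)=Z(x,y)/r .
\]
We shall prove that $\omega=0$. In this subsection, constants may also depend on $\omega$.

\begin{lemma}\label{lem:visible}
Suppose that $\omega>0$, and let $0<\eps<\omega/8$. There is $R\in\mathbb N$ with the following property. For all large $m$, with $\rho=R/M$, there are $x,y_1,y_2\in\Ob$ such that
\[
|y_i-x|=i\rho,\qquad J(x,y_i)\ge\omega-5\eps,\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1)$ with $\beta(\omega+\max|\nu|)\le\eps/4$. We shall choose, in this order, a large constant $K$ and small constants $\tau$ and $\eps'$. They depend on $\eps$, but not on $R$ or $m$.

Take $R_0$ with $\omega_\infty(R_0)>\omega-\eps'$, and let $R>R_0$. For large $m$ there are $x,x'\in\Ob$ with $|x'-x|\le R_0/M$ such that the function
\[
\tilde u(y)=u(y)-u(x)-Du(x)\cdot(y-x)
\]
satisfies
\[
|D\tilde u(x')|\ge\omega-\eps',\qquad |D\tilde u|\le\omega+\eps'\quad\text{in }\Ob\cap\overline B_{2\rho}(x).
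\]
Let $s\in\{\rho,2\rho\}$. Since $J(x,y)=\tilde u(y)/r+O(r)$, it suffices to show that $\tilde u>(\omega-4\eps)s$ somewhere on $\Ob\cap\partial B_s(x)$. Suppose not, and define on $\Ob\cap\overline B_s(x)$
\begin{gather*}
\zeta(y)=\eps+\frac1s\Big(\tilde u(y)-(\omega-2\eps)\sqrt{|y-x|^2+\beta^2s^2}-\beta\,\nu(x)\cdot(y-x)\Big),\\
\Phi=|D\tilde u|^2+\tau\big(e^{K\zeta}-1\big).
\end{gather*}
We have $|\zeta|\le C$, and $\zeta<0$ on $\partial B_s(x)$. Also $\zeta(x')\ge\frac34\eps-CR_0/R\ge\eps/2$ if $R$ is large. If $\eps'$ is small, it follows that $\Phi(x')>(\omega+\eps')^2$. So the maximum of $\Phi$ is attained at a point $y$ with $|y-x|<s$. If $\tau$ is small, then $|D\tilde u(y)|\ge\omega-\eps/2$, and therefore
\begin{equation}\label{eq:slope}
D\zeta\cdot D\tilde u\ge\frac\eps s\,|D\tilde u|\quad\text{at }y .
\end{equation}

\textbf{Case 1: $y\in\pO$.} By Lemma~\ref{lem:holder}, $\partial_\nu\tilde u(y)=-w(x)+O(s)=O(s^\gamma)$. Moreover, $(y-x)\cdot\nu(y)\ge0$ and $\nu(x)\cdot\nu(y)\ge\frac12$. So $\partial_\nu\zeta\le-\beta/(4s)$ for large $m$. By Lemma~\ref{lem:normal},
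\[
\partial_\nu\Phi\le CM^{1-\gamma}-\tau Ke^{-CK}\,\frac{\beta M}{8R}<0
\]
for large $m$, which is impossible.

\textbf{Case 2: $y\in\Omega$.} We evaluate the operator at $y$. Since $2HD\tilde u=-\tau Ke^{K\zeta}D\zeta$, Lemma~\ref{lem:sign} and \eqref{eq:slope} give $|D\zeta|_F^2\ge c\eps^2s^{-2}\cF$. By \eqref{eq:L} and $\cL\tilde u>0$,
\[
0\ge L\Phi\ge2Q-C+\tau Ke^{K\zeta}\Big(K|D\zeta|_F^2-\frac{C\cF}{\beta s^2}-C\sqrt Q\,|D\zeta|_F\Big).
\]
Choose $K$ so large that the second term in the bracket is at most a quarter of the first. Then choose $\tau$ so small that
\[
C\tau Ke^{K\zeta}\sqrt Q\,|D\zeta|_F\le2Q+\tfrac14\tau K^2e^{K\zeta}|D\zeta|_F^2 .
\]
We obtain $0\ge-C+c\tau K^2e^{-CK}\eps^2s^{-2}$. This fails for large $m$, because $s\to0$.
\end{proof}

\begin{lemma}\label{lem:osc}
We have $\omega=0$.
\end{lemma}

\begin{proof}
Suppose that $\omega>0$. We shall choose a large constant $A$ and then a small $\eps$. After that we take $R$ and $\rho=R/M$ from Lemma~\ref{lem:visible}, and let $m$ be large. The constants $c,C$ below are independent of $A,\eps,R$ and $m$.

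For large $m$ we have $\omega_m(5R)\le\omega+\eps/2$. As $\Omega$ is convex, it follows that $J\le\omega+\eps$ whenever $r\le3\rho$. Consider the compact set of triples $(x,y_1,y_2)\in\Ob^3$ such that $r_i=|y_i-x|$ satisfies $|r_i/\rho-i|\le\frac12$ for $i=1,2$. On this set define
\begin{gather*}
E_i=\omega+2\eps-J(x,y_i)+\Big(\frac{r_i}\rho-i\Big)^2\ge\eps,\\
\Phi=\log(2E_1+E_2)+\log(E_1+2E_2)-AP(x).
\end{gather*}
We work at a minimum point of $\Phi$. An index $i$ refers to the pair $(x,y_i)$, and we write $E=E_1+E_2$.

At the triple of Lemma~\ref{lem:visible}, both $E_1$ and $E_2$ are at most $7\eps$. Hence, at the minimum point,
\[
2\eps\le E\le21e^{CA}\eps .
\]
So $E$ is as small as we wish once $A$ is fixed. The definition of $E_i$ gives
\[
|J_i-\omega|\le2E,\qquad \Big|\frac{r_i}\rho-i\Big|\le\sqrt E<\frac12 .
\]
Let $\Theta_i(r)=r\big(\omega+2\eps-E_i+(r/\rho-i)^2\big)$, where $E_i$ is frozen at its value at the minimum point. Since $\Phi$ is increasing in $E_i$, the function $y\mapsto Z(x,y)-\Theta_i(|y-x|)$ has a local maximum at $y_i$. Note that
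\begin{equation}\label{eq:Theta}
\Theta_i'(r_i)=J_i+\frac{2r_i}\rho\Big(\frac{r_i}\rho-i\Big)=\omega+O(\sqrt E),\qquad |\Theta_i''(r_i)|\le\frac C\rho .
\end{equation}

\textbf{Case 1: one of the three points lies on $\pO$.} Suppose that $x$ or $y_i$ lies on $\pO$, and differentiate in that point. Since $r_i\le3R/M$, Lemma~\ref{lem:Zbdry} and \eqref{eq:Theta} give, for large $m$,
\[
\partial_\nu E_i=\frac{\ell\,\Theta_i'(r_i)}{r_i^2}-\frac{\partial_\nu Z}{r_i}\ge\frac\ell{r_i^2}\Big(\frac\omega2-CM^{1-\gamma}r_i\Big)\ge c .
\]
If the point is $y_i$, then $\partial_\nu\Phi>0$. If it is $x$, the inequality holds for both values of $i$, and $\partial_\nu\Phi\ge c/E-CA>0$ for small $\eps$. Either conclusion contradicts minimality.

\textbf{Case 2: all three points lie in $\Omega$.} The first and second order conditions at $y_i$, together with \eqref{eq:Theta} and \eqref{eq:oneside}, give
\[
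q_i=\omega\theta_i+O(\sqrt E+\rho),\qquad |D^2u(y_i)|\le C/\rho .
\]
Since $|y_1-y_2|\le5\rho$, we have $|q_1-q_2|\le\omega+\eps$. It follows that $\theta_1\cdot\theta_2\ge\frac13$, if $\eps$ is small and $m$ is large. The vectors $a_i=q_i/r_i$ therefore satisfy $|a_i|\le C/\rho$ and
\[
a_1\cdot\theta_2-a_2\cdot\theta_1=\frac1\rho\Big(\frac\omega2\,\theta_1\cdot\theta_2+O(\sqrt E+\rho)\Big)\ge\frac\omega{8\rho}.
\]
We apply Lemma~\ref{lem:two} at $x$, with $t=1/\rho$. In its notation,
\[
|a_i|_F^2+|H\theta_i|_F^2\le C\cV .
\]
By \eqref{eq:S2} we also have $(|q_i|+r_i)/r_i\le2|a_i|\le C\sqrt{Q\cV}$.

Now translate the three points simultaneously, so that $r_1$ and $r_2$ stay fixed. Lemma~\ref{lem:Zint} yields
\begin{gather*}
\cL J_i\ge-C\big(\cV+\sqrt{Q\cV}\big)-C\rho(Q+\cF),\\
|DJ_1|_F^2+|DJ_2|_F^2\ge\tfrac12\cV-C\rho^2(Q+\cF).
\end{gather*}
Both arguments of the logarithms in $\Phi$ lie between $E$ and $2E$. Also,
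\[
|2DJ_1+DJ_2|_F^2+|DJ_1+2DJ_2|_F^2\ge|DJ_1|_F^2+|DJ_2|_F^2 .
\]
Using Lemma~\ref{lem:P}, we arrive at
\[
0\le\cL\Phi\le\frac CE\big(\cV+\sqrt{Q\cV}\big)-\frac\cV{8E^2}+\Big(\frac{C\rho}{E^2}-A\Big)(Q+\cF).
\]
Here $CE^{-1}\sqrt{Q\cV}\le\cV/(16E^2)+C_2Q$, with $C_2$ independent of $A$. We take $A=C_2+1$. Then we take $\eps$ so small that $CE\le\frac1{16}$, and finally $m$ so large that $C\rho<E^2$. The right-hand side is now negative, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C2}}
We continue with the same sequence, for which we now know that $\omega_m(1)\to0$. Let $\eta=1-\tau P$, where $\tau>0$ is a small constant, independent of $m$, such that $\eta\ge\frac12$. Define
\[
\Lambda=\sup\Big\{\frac{Z(x,y)}{\eta(x)\,r^2\,(1-\sqrt{Mr})}:\ x,y\in\Ob,\ 0<r\le\frac1{4M}\Big\}.
\]
Clearly $\Lambda\le CM$.

We claim that the supremum is attained. As $r\to0$, the upper limit of the quotient is at most
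\[
\Lambda_0=\max_{x\in\Ob,\ |\theta|=1}\frac{(D^2u-B)(x)(\theta,\theta)}{2\eta(x)} .
\]
By \eqref{eq:oneside}, $\Lambda_0\ge cM$ for large $m$. Let $(x,\theta)$ realize $\Lambda_0$. After replacing $\theta$ by $-\theta$ if necessary, there are points $y=x+t\theta+O(t^2)$ in $\Ob$ for small $t>0$. Since $u\in C^3(\Ob)$, for fixed $m$ the quotient at $(x,y)$ equals $\Lambda_0(1+\sqrt{Mt})+O(t)$. This exceeds $\Lambda_0$ for small $t$. So $\Lambda>\Lambda_0$, and the claim follows.

Fix a maximizing pair $(x,y)$, and put $\delta=Mr$. From $cMr^2\le Z\le(\omega_m(1)+Cr)r$ we see that
\[
\delta\to0\quad\text{as }m\to\infty .
\]
In particular, the constraint $r\le1/(4M)$ is not active. Thus
\[
G:=Z-\eta(x)\Theta(r),\qquad \Theta(r):=\Lambda r^2(1-\sqrt{Mr}),
\]
has a local maximum at $(x,y)$. There,
\begin{equation}\label{eq:gap}
\Lambda\le\frac{\Theta'}r\le2\Lambda,\qquad \frac{\Theta'}r-\Theta''=\frac54\Lambda\sqrt\delta .
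\end{equation}

\textbf{Case 1: $x\in\pO$ or $y\in\pO$.} By Lemmas~\ref{lem:Zbdry} and~\ref{lem:P},
\[
\partial_\nu G\le CM^{1-\gamma}\ell-\tfrac12\Lambda\ell+C\tau\Lambda r^2\le\ell\,\big(CM^{1-\gamma}-\tfrac12\Lambda+C\tau\Lambda\big).
\]
We now fix $\tau$ small. Then $\partial_\nu G<0$ for large $m$, which is impossible.

\textbf{Case 2: $x,y\in\Omega$.} Regard $G$ as a function of $(x,h)$. Its derivative in $h$ vanishes, so
\begin{equation}\label{eq:q}
q=\eta\Theta'\theta+Bh,\qquad c\delta\le|q|\le C\delta .
\end{equation}
Its derivative in $x$ vanishes too, so $q-Hh=-\mathcal E-\tau\Theta DP$. Lemmas~\ref{lem:Zint} and~\ref{lem:P} give
\begin{equation}\label{eq:qH}
|q-Hh|\le C\delta^2,\qquad |q-Hh|_F^2\le C\delta^2r^2(Q+\cF).
\end{equation}
In particular,
\[
H(\theta,\theta)=\eta\,\frac{\Theta'}r+B(\theta,\theta)+O(M\delta).
\]

Consider next the function $(x,t)\mapsto G(x,h+t\theta)$ at $t=0$. Its Hessian is nonpositive, and has the blocks $D^2G$, $v$ and $-\Pi$, where
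\begin{align*}
v&=D^2u(y)\theta-H\theta-DB(h,\theta)+\tau\Theta'DP,\\
\Pi&=\eta\Theta''+B(\theta,\theta)-D^2u(y)(\theta,\theta)\ge0 .
\end{align*}
The last two terms of $v$ are $O(M\delta)$. By \eqref{eq:gap}, for large $m$,
\[
-v\cdot\theta=\Pi+\tfrac54\eta\Lambda\sqrt\delta+O(M\delta)\ge\Pi+cM\sqrt\delta .
\]
So $v\ne0$, which forces $\Pi>0$ and $D^2G\le-v\otimes v/\Pi$. Also $|v|^2\ge4c\,\Pi M\sqrt\delta$. By \eqref{eq:S1} and \eqref{eq:S2} we have $|v|_F^2\ge c|v|^2(Q+M)/M^2$. Hence
\begin{equation}\label{eq:upper}
\cL G\le-\frac{|v|_F^2}\Pi\le-c\sqrt\delta\,\Big(\frac QM+1\Big).
\end{equation}

For a lower bound we use \eqref{eq:LZ}. By \eqref{eq:S1} and \eqref{eq:qH},
\[
|Hh|_F^2\le Cr^2Q,\qquad |q|_F^2\le Cr^2(Q+\delta^2\cF).
\]
Recall that $|D^2u(y)|\le M$, that $r=\delta/M$, and that $|q|$ is comparable to $\delta$ by \eqref{eq:q}. We obtain
\[
\cL Z\ge-C\delta\Big(\frac QM+1\Big)-CMr^2\Big(\delta+\frac1M\Big)\cF .
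\]
On the other hand, $\tau\Theta\,\cL P\ge c\tau Mr^2\cF$, which absorbs the last term for large $m$. Therefore
\[
\cL G\ge-C\delta\Big(\frac QM+1\Big).
\]
Since $\delta\to0$, this contradicts \eqref{eq:upper}. Theorem~\ref{thm:C2} is proved. \qed

\begin{remark}
The arguments of Sections~3 and~4 remain valid if $g$ is replaced by the identity, $\Psi$ by $f^{1/k}$, and \eqref{eq:Fp} by $D_pF=0$. Hence Theorem~\ref{thm:C2} also holds for the Hessian equation $\sigma_k(D^2u)=f(x,u,Du)$, for solutions whose Hessian has its eigenvalues in $\Gamma_k$.
\end{remark}

\section{From the Estimates to Existence}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Uniqueness is contained in Lemma~\ref{lem:C0}. For $0\le t\le1$, consider \eqref{eq:main} with the data
\[
f_t=tf+(1-t)\,\sigma_k(\kappa[\underline u]),\qquad \varphi_t=t\varphi+(1-t)(\partial_\nu\underline u+\alpha\underline u).
\]
Let $\mathcal I$ be the set of $t$ for which there is an admissible solution $u_t\in C^\infty(\Ob)$. It contains $0$, with $u_0=\underline u$.

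The linearized operator at $u_t$ is elliptic and has no zero order term, and $\alpha>0$. The linearized Robin problem is therefore uniquely solvable in H\"older spaces \cite[Theorem~6.31]{GT}. By the implicit function theorem and elliptic regularity, $\mathcal I$ is open in $[0,1]$.

We have $\min f\le f_t\le\sigma_k(\kappa[\underline u])$. So Lemmas~\ref{lem:C0} and~\ref{lem:C1} and Theorem~\ref{thm:C2} give
\[
\|u_t\|_{C^2(\Ob)}\le C\qquad\text{for all }t\in\mathcal I .
\]
The matrices $g^{-1/2}D^2u_t\,g^{-1/2}$ thus remain in a fixed compact subset of the cone of matrices with eigenvalues in $\Gamma_k$. Away from this subset, $\sigma_k^{1/k}$ can be modified so as to become a smooth, concave, uniformly elliptic function on all symmetric matrices.

We now use the estimate of Lieberman and Trudinger \cite{LT}. It states that, for a smooth uniformly elliptic equation which is concave in $D^2u$, with a smooth uniformly oblique boundary condition on a smooth domain, a $C^2(\Ob)$ bound for a smooth solution implies a $C^{2,\beta}(\Ob)$ bound for some $\beta>0$. Schauder estimates then bound all derivatives of $u_t$, uniformly in $t$. Limits of such solutions are smooth and admissible, so $\mathcal I$ is closed. Hence $1\in\mathcal I$.
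\end{proof}

\end{document}
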